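\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\begin{document}
\title[Large gaps and the correlation conjectures]{On large gaps and the correlation conjectures for zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Montgomery's pair correlation law is compatible with bounded gaps. More generally, for every $k$ there is a sequence whose correlations of order at most $k$ are exactly those of the GUE, with no restriction on Fourier support, and whose gaps are all $O(k)$ times the average spacing. This order of magnitude is best possible.
\end{abstract}
\maketitle

\section{Introduction}
Let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the zeros of $\zeta(s)$. By the Riemann--von Mangoldt formula, the numbers
\begin{equation}\label{xn}
x_n=\frac{\gamma_n}{2\pi}\log\frac{\gamma_n}{2\pi e}
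\end{equation}
satisfy $x_n=n+O(\log n)$. Ever since Montgomery's work \cite{Mo} on pair correlation it has been expected that
\[
\mu=\liminf(x_{n+1}-x_n)=0,\qquad \lambda=\limsup(x_{n+1}-x_n)=\infty .
\]
The first assertion follows at once from the pair correlation conjecture. Both follow from the GUE conjecture for correlations of all orders. In this article we determine, up to a constant factor, how much of the second assertion is contained in the correlations of bounded order.

For a non-decreasing sequence $x_n\to\infty$ and $f\in C_c(\mathbb R^j)$, put
\begin{gather*}
S_f(t)=\sum_{n_1,\dots,n_j\ \mathrm{distinct}}f(x_{n_1}-t,\dots,x_{n_j}-t),\\
\rho_j(u)=\det\Big(\frac{\sin\pi(u_a-u_b)}{\pi(u_a-u_b)}\Big)_{a,b\le j}.
\end{gather*}
We say that the sequence satisfies $\mathrm{GUE}_k$ if
\begin{equation}\label{gue}
\lim_{T\to\infty}\frac1T\int_0^TS_f(t)\,dt=\int_{\mathbb R^j}f(u)\rho_j(u)\,du
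\end{equation}
for all $j\le k$ and all $f\in C_c(\mathbb R^j)$. For the sequence \eqref{xn}, $\mathrm{GUE}_2$ is the pair correlation conjecture.

\medskip
\noindent{\bf Theorem 1.1.} {\it There are absolute constants $C$ and $k_0$ with the following properties.

{\rm(i)} For every $k\ge2$ there is an increasing sequence $x_n=n+O_k(\log n)$ which satisfies $\mathrm{GUE}_k$ and has $x_{n+1}-x_n\le Ck$ for all $n$.

{\rm(ii)} If $k\ge k_0$, every sequence satisfying $\mathrm{GUE}_k$ has $\limsup(x_{n+1}-x_n)\ge k/4$.}
\medskip

Thus $\lambda=\infty$ cannot be deduced from the Riemann--von Mangoldt formula and the pair correlation law, even with finitely many higher correlation laws added. The conjectures up to a large order $k$ give $\lambda\ge k/4$, and by themselves they give no more than $Ck$. The main assertion is (i). We do not decide whether $\lambda=\infty$ for $\zeta(s)$, and we do not improve the known numerical bounds for $\lambda$. The sequence in (i) has no arithmetic origin, and nothing is claimed about its correlations of order greater than $k$.

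On the Riemann Hypothesis (RH), Mueller \cite{Mu} obtained $\lambda>1.9$. Her method was developed by several authors, and it led Feng and Wu \cite{FW} to $\lambda>3.072$ on the Generalized Riemann Hypothesis. Bui and Milinovich \cite{BM} reached $3.18$ on RH, and Durkan and Pearce-Crump \cite{DP} recently reached $3.638$. The bound $\mu\le1/2$ is proved in \cite{BH} and \cite{DP}.

The work closest to ours concerns what correlations can prove about gaps. Lagarias and Rodgers \cite{LR}, and independently Tao \cite{Ta}, showed that the band-limited correlations of Rudnick and Sarnak \cite{RS} are compatible with $\mu=1/2$. For Poisson statistics, Aistleitner, Blomer and Radziwi\l\l\ \cite{ABR} asked how small the largest gap can be, and gave a sequence with Poisson pair correlation and gaps at most $2$; see also \cite{AC}. A Poisson process can be altered independently on disjoint intervals. GUE points interact at all distances, so an alteration in one place affects its correlations with every other place. This is the difficulty in (i).

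We start from the eigenvalues of a random unitary matrix and remove the holes one at a time. Near a hole we split the points into $2k$ interlaced subsequences. Each subsequence is contracted towards the hole until it fills it. A statistic of order $k$ sees at most $k$ subsequences at once. Hence the original configuration is equivalent to a \emph{signed} combination of configurations in which at least $k$ subsequences have been contracted. By convexity these configurations are far more probable than the original one, whatever the distant points may be. Convexity also shows that contractions in different places repel each other. A cluster expansion then proves that the final signed measure is positive.

The contraction is the classical isotonic regression. Cluster expansions have been used before to realize prescribed correlations at low density; see Kuna, Lebowitz and Speer \cite{KLS}. Part (ii) uses the standard device of truncated inclusion--exclusion.

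Here are the two results from which Theorem 1.1 follows. We write $\mathrm{CUE}_N$ for the law of the eigenangles of a Haar unitary matrix of size $N$, scaled to lie in $\mathbb R/N\mathbb Z$.

\medskip
\noindent{\bf Theorem 1.2.} {\it If $k$ is sufficiently large and $(x_n)$ satisfies $\mathrm{GUE}_k$, then the set of $t>0$ for which $[t,t+k/4]$ contains no $x_n$ has positive lower density.}

\medskip
\noindent{\bf Theorem 1.3.} {\it There is an absolute positive integer $A$ with the following property. Let $k\ge2$ and $L=2Ak$. For every sufficiently large multiple $N$ of $L$ there is a probability measure $\nu_N$ on $N$-point subsets of $\mathbb R/N\mathbb Z$ under which every arc $[aL,(a+1)L)$, $a\in\mathbb Z$, contains a point, and
\begin{equation}\label{close}
\Big|\big(\mathbb E_{\nu_N}-\mathbb E_{\mathrm{CUE}_N}\big)\sum_{n_1,\dots,n_j\ \mathrm{distinct}}f(x_{n_1},\dots,x_{n_j})\Big|\le e^{-N}\sup|f|
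\end{equation}
for all $j\le k$ and all bounded Borel functions $f$.}
\medskip

Theorem 1.2 gives Theorem 1.1(ii). To deduce (i), let $N_l=N_0+L\lfloor\log l\rfloor$, where $N_0$ is a large multiple of $L$. Take independent samples from $\nu_{N_1},\nu_{N_2},\dots$, view the $l$-th as a subset of $[0,N_l)$, and place these intervals end to end. The resulting sequence has gaps less than $2L$ and satisfies $x_n=n+O_k(\log n)$.

Fix $f\in C_c(\mathbb R^j)$ with $j\le k$, and let $Y_l$ be the integral of $S_f$ over the $l$-th interval. The correlation functions of $\mathrm{CUE}_N$ are the determinants formed from the kernel $\sin\pi u/(N\sin(\pi u/N))$. They are translation invariant, are bounded by $1$, and tend to $\rho_j$ locally uniformly. By \eqref{close}, therefore, $\mathbb ES_f(t)=\int f\rho_j+o(1)$ except within a bounded distance of the ends of the interval. Near the ends $\mathbb E|S_f(t)|\ll_f1$, since the number of points in a bounded arc has bounded $j$-th moment. Hence
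\[
\mathbb EY_l=N_l\Big(\int f\rho_j+o(1)\Big).
\]
For large $l$ the variable $Y_l$ depends on three consecutive samples and is $O_{f,k}((\log l)^{j+1})$. The strong law of large numbers, applied to each class of $l$ modulo $3$, gives \eqref{gue} almost surely. Applying this to a countable family of $f$ which is dense on each compact support proves (i), with $C=4A$.

It remains to prove Theorems 1.2 and 1.3. This is done in Sections 4 and 5 respectively.

\section{Notation and definitions}
Fix $k\ge2$ and put $m=2k$. The integer $A$ is a sufficiently large absolute constant. From now on implied constants are absolute and independent of $A$. Let $M$ be an integer which is large in terms of $k$ and $A$, and put
\[
P=AM,\qquad N=mP,\qquad \mathbb T=\mathbb R/P\mathbb Z .
\]
We shrink the circle of Theorem 1.3 by the factor $m$, so that it becomes $\mathbb T$. Its arcs become the \emph{cells} $I_i=[(i-1)A,iA)$, $1\le i\le M$. A \emph{configuration} is a point $x\in\mathbb T^N$ with distinct coordinates. The CUE probability density is
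\[
w(x)=c_N\prod_{a<b}\sin^2\frac{\pi(x_a-x_b)}P .
\]
A \emph{statistic} is a sum $\Phi(x)$ of the kind occurring in \eqref{close}, with $0\le j\le k$. We call $x$ \emph{exceptional} if some real interval $J$ with $|J|\ge P^{3/5}$ contains at most $m|J|/2$ points of the periodic extension of $x$.

For finite lists of real numbers we write
\[
\Delta(a)=\prod_{i<j}|a_i-a_j|,\qquad R(a,b)=\prod_{i,j}|a_i-b_j| .
\]
A list $b$ is a \emph{contraction} of a list $a$ of the same length if $\sum\phi(b_i)\le\sum\phi(a_i)$ for every convex $\phi$. By Karamata's inequality this holds if both lists are increasing and the partial sums of $b_i-a_i$ are non-negative, the full sum being zero.

For integers $r$ with $A\le r\le M/5$, the \emph{window} $W(i,r)$ is the union of the $2r+1$ cells centred at $I_i$. We identify it with a real interval, and we put
\[
E_r=\exp(m^2r^{21/20}).
\]

Let $\mathcal B$ be a family of disjoint subsets of $\{1,\dots,N\}$, each with at least two elements. Their elements are the \emph{labels} of $\mathcal B$. Let $\mathcal V_{\mathcal B}$ be the space of $v\in\mathbb R^N$ which are supported on these labels and have sum zero on each member of $\mathcal B$. We define Lebesgue measure $dv$ on $\mathcal V_{\mathcal B}$ by omitting one coordinate from each member.

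Suppose that $x$ has no point in $I_i$, and let $W=W(i,r)$. An \emph{$r$-repair} of $x$ at $I_i$ is a family of real Borel functions $\kappa_{\mathcal B}$ on the spaces $\mathcal V_{\mathcal B}$, with $|\kappa_{\mathcal B}|\le8^{mr}$, such that
\begin{equation}\label{rep}
\sum_{\mathcal B}\int\kappa_{\mathcal B}(v)\Phi(x+v)\,dv=\Phi(x)\quad\text{for every statistic }\Phi,
\end{equation}
and such that $y=x+v$ has the following properties whenever $\kappa_{\mathcal B}(v)\ne0$.
\begin{itemize}
\item[(R1)] $\mathcal B$ has at most $mr$ labels. The points with these labels move within the real interval $W$. In $y$ each of them is at distance at least $(mr)^{-3}$ from all other points in $W$.
\item[(R2)] $y$ occupies $I_i$ and every cell occupied by $x$.
\item[(R3)] $y\cap W$ is a contraction of $x\cap W$, and $\Delta(y\cap W)\ge E_r\Delta(x\cap W)$.
\end{itemize}

\section{Some lemmas}
\noindent{\bf Lemma 3.1.} {\it There are integers $\beta_T$, indexed by the sets $T\subset\{1,\dots,m\}$ with $|T|\le k$, such that $|\beta_T|\le2^m$ and
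\[
Q(1,\dots,1)=\sum_{|T|\le k}\beta_TQ(1_T)
\]
for every multilinear polynomial $Q$ of degree at most $k$ in $m$ variables.}

\medskip
\noindent{\it Proof.} The monomial indexed by $T'$ has coefficient $\sum_{T\subset T'}(-1)^{|T'\setminus T|}Q(1_T)$. Sum this over $|T'|\le k$. \qed

\medskip
\noindent{\bf Lemma 3.2.} {\it Suppose that $x$ and $y$ agree outside a window $W$, and that $y\cap W$ is a contraction of $x\cap W$. Then}
\[
\frac{w(y)}{w(x)}\ge\Big(\frac{\Delta(y\cap W)}{\Delta(x\cap W)}\Big)^2 .
\]

\noindent{\it Proof.} For $t\notin W$ the function $\log|\sin(\pi(u-t)/P)|$ is concave for $u\in W$. So the product of the factors of $w$ which join an outside point to $W$ does not decrease. For the factors inside $W$, note that
\[
\phi(u)=\log\frac{\sin(\pi u/P)}{\pi u/P}=\sum_{l\ge1}\log\Big(1-\frac{u^2}{l^2P^2}\Big)
\]
is concave on $(-P,P)$. Applying the contraction property in each variable in turn gives $\sum_{a,b}\phi(y_a-y_b)\ge\sum_{a,b}\phi(x_a-x_b)$, the sums being over the points in $W$. \qed

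\medskip
\noindent{\bf Lemma 3.3.} {\it Let $a_1<b_1<a_2<\dots<a_n<b_n$. Let $a',b'$ consist of $2n$ distinct points, obtained by moving some of these points by at most $H$. For each moved point let $d$ be the distance from its new position to the other new list. Then}
\[
\frac{R(a',b')}{R(a,b)}\ge\frac{\Delta(a')\Delta(b')}{\Delta(a)\Delta(b)}\prod_{\text{moved points}}\Big(1+\frac{2H}d\Big)^{-1}.
\]

\noindent{\it Proof.} Since the lists interlace,
\[
f(u)=\prod_j\frac{u-b_j}{u-a_j}=1-\sum_i\frac{e_i}{u-a_i}\quad\text{with all }e_i>0 .
\]
The columns of the matrix $O_{ij}=\sqrt{e_i}/(a_i-b_j)$ are orthogonal, because the inner product of columns $j\ne l$ is $(f(b_j)-f(b_l))/(b_j-b_l)=0$.

Put $O'_{ij}=\sqrt{e_i}/(a_i'-b_j')$. Attach to each moved point the factor $1+2H/d$, and to each other point the factor $1$. Call these factors $\xi_i$ for $a'_i$ and $\eta_j$ for $b_j'$. Then $|O'_{ij}|\le\xi_i\eta_j|O_{ij}|$. Hadamard's inequality, applied to the columns of $(O'_{ij}/\xi_i\eta_j)$, gives
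\[
|\det O'|\le|\det O|\prod\xi_i\prod\eta_j .
\]
Now use Cauchy's formula $|\det(1/(a_i-b_j))|=\Delta(a)\Delta(b)/R(a,b)$. \qed

\medskip
\noindent{\bf Lemma 3.4.} {\it The exceptional configurations have CUE probability $O(\exp(-cP^{6/5}))$, where $c>0$ is absolute.}

\medskip
\noindent{\it Proof.} We use the inequality
\begin{equation}\label{sz}
\mathbb E\exp\Big(\sum_ah(x_a)\Big)\le\exp\Big(N\hat h(0)+\sum_{j\ge1}j|\hat h(j)|^2\Big)
\end{equation}
for real Lipschitz functions $h$ on $\mathbb T$. This is the strong Szeg\H o theorem together with the monotonicity in $N$ of the normalized Toeplitz determinants; see \cite[Chapter 6]{Si}.

Let $x$ be exceptional. Subdividing $J$ and rounding the endpoints inwards, we find an open arc with integer endpoints, of length $D\asymp P^{3/5}$, which contains at most $3mD/5$ points. Let $\phi$ be the trapezoidal function which is supported on this arc and equals $1$ on its middle half. Then $N\hat\phi(0)=3mD/4$. Also $\hat\phi(j)\ll\min(D/P,P/(Dj^2))$, so $\sum_{j\ge1} j|\hat\phi(j)|^2\ll1$. By \eqref{sz} with $h=-t\phi$, the probability for a given arc is at most $\exp(-3tmD/20+O(t^2))$. Take $t$ to be a small multiple of $D$, and sum over at most $P^2$ arcs. \qed

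\medskip
\noindent{\bf Lemma 3.5} (Ueltschi \cite[Theorem 1]{Ue}). {\it Let $\omega$ be a finite signed measure, and let $V$ be a symmetric measurable function with values in $[0,\infty]$. Suppose that $\ell\ge0$ satisfies $\int e^{\ell}d|\omega|<\infty$ and
\begin{equation}\label{kp}
\int\big(1-e^{-V(\alpha,\alpha')}\big)e^{\ell(\alpha')}\,d|\omega|(\alpha')\le\ell(\alpha)\quad\text{for all }\alpha .
\end{equation}
Then
\[
Z=\sum_{n\ge0}\frac1{n!}\int\prod_{i<j}e^{-V(\alpha_i,\alpha_j)}\,d\omega(\alpha_1)\cdots d\omega(\alpha_n)
\]
is the exponential of an absolutely convergent real series. In particular $Z>0$.}

\medskip
\noindent{\bf Lemma 3.6} (Widom \cite{Wi}). {\it For the point process with correlation functions $\rho_j$, the probability that an interval of length $h$ is empty is $\exp(-(\pi^2/8+o(1))h^2)$ as $h\to\infty$.}

\section{Estimation of the density of holes}
Let $n\in\{k,k+1\}$ be even, and put $h=n/4$. Let $X(t)$ be the number of terms of the sequence in $[t,t+h]$, and let
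\[
B_j=\frac1{j!}\int_{[0,h]^j}\rho_j(u)\,du,\qquad B_0=1.
\]
By \eqref{gue} and approximation from both sides, the mean value of $\binom{X(t)}j$ is $B_j$ for $j\le k$. We apply the Bonferroni inequalities first to the sequence and then to the process of Lemma 3.6. This shows that the set where $X(t)=0$ has lower density at least
\begin{equation}\label{bon}
\sum_{j<n}(-1)^jB_j\ge\exp\Big(-\Big(\frac{\pi^2}{128}+o(1)\Big)n^2\Big)-B_n .
\end{equation}

The number $\rho_n(u)$ is the Gram determinant of the functions $e^{2\pi iu_a\xi}$ in $L^2[-\frac12,\frac12]$. A divided difference of order $l$ in $u$ of $e^{2\pi iu\xi}$ has modulus at most $\pi^l/l!$. Hence Hadamard's inequality gives
\[
\rho_n(u)\le\Delta(u)^2\prod_{l<n}(\pi^l/l!)^2 .
\]
Writing the Vandermonde determinant in terms of the monic Chebyshev polynomials of $[0,h]$, we have $\Delta(u)\le n!\,2^n(h/4)^{n(n-1)/2}$. Also
\[
2\sum_{l<n}\log l!=n^2\log n-\tfrac32n^2+O(n\log n).
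\]
Therefore
\[
\log B_n\le n^2\log\frac{\pi e^{3/2}}{16}+O(n\log n).
\]
Since $\log(\pi e^{3/2}/16)<-0.12$ and $\pi^2/128<0.08$, the right side of \eqref{bon} is positive for large $n$. Theorem 1.2 follows.

\section{Construction of $\nu_N$}
In Section 5.1 we repair a single hole. In Section 5.2 we repair all the cells in turn and obtain a signed density. In Section 5.3 we show that this density is non-negative.

\subsection{Repair of one hole}\

\medskip
\noindent{\bf Proposition 5.1.} {\it If $x$ is not exceptional and has no point in the cell $I=I_i$, then $x$ has an $r$-repair at $I$ for some $r$ with $A\le r\le M/5$.}

\medskip
\noindent{\it Proof.} Extend $x$ periodically to $\mathbb R$, and regard $I$ as a real interval. Enumerate the points in increasing order. The $m$ subsequences given by the residue classes of the index modulo $m$ will be called \emph{strands}.

\medskip
\emph{Step 1: choice of the scale.} For $D\ge A$ let $\theta(D)=\frac12-D^{-1/10}$. Call an interval $J$ \emph{thin} if $|J|\ge A$, $\operatorname{dist}(J,I)\le|J|$, and $J$ contains at most $m\theta(|J|)|J|$ points. The interval $I$ is thin. Since $x$ is not exceptional, all thin intervals are shorter than $P^{3/5}$. We may therefore fix a thin interval $J$, of length $D$, such that no interval of length at least $2D$ is thin.

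Put $\delta=D^{-1/10}$, $r=\lceil D^{3/2}\rceil$ and $W=W(i,r)$. Then $A\le r\le M/5$. Since $1-2^{-1/10}>1/20$, there is a rational number $s\in(2,4)$ with
\begin{equation}\label{s}
\theta(D)+\frac\delta{40}\le\frac1s\le\theta(2D)-\frac\delta{40}.
\end{equation}

\emph{Step 2: contraction of a strand.} Let $(a_j)_{j\in\mathbb Z}$ be a strand, so that $a_{j+P}=a_j+P$. Choose $U_j$ with $U_j-U_{j-1}=a_j-sj$. Then $U_j/|j|\to-\infty$ as $|j|\to\infty$. Hence $U$ has a least concave majorant $\overline U$, and the set of \emph{contact indices}, at which $\overline U_j=U_j$, is unbounded in both directions. Put
\[
b_j=sj+\overline U_j-\overline U_{j-1}.
\]
Then $b_{j+1}-b_j\le s$ for all $j$, with equality if $j$ is not a contact index. At a contact index we have
\begin{equation}\label{contact}
b_j\le a_j<a_{j+1}\le b_{j+1}\le b_j+s .
\end{equation}

If $j<j'$ are consecutive contact indices, we call $\{j+1,\dots,j'\}$ a \emph{block}, and $[a_{j+1},a_{j'}]$ its \emph{hull}. Different blocks have disjoint hulls. On a block, $b$ is the arithmetic progression of difference $s$ with the same mean as $a$. It lies in the hull. It is a contraction of $a$, since the partial sums of $b-a$ are values of $\overline U-U$.

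Let $J^*$ be the smallest closed interval containing $I\cup J$. It has length at most $3D$ and lies within distance $2D$ of $I$. \emph{Select} the blocks whose hulls meet $J^*$. There is at least one, by \eqref{contact}. Their union is a range $p<j\le q$, and $J^*\subset(a_p,a_{q+1})$.

Every selected hull $J'$ is shorter than $2D$. Indeed, if its block has $n$ elements, then $|J'|\ge s(n-1)$, and $J'$ contains $m(n-1)+1\le m|J'|/s+1$ points of $x$. If $|J'|\ge2D$, this and \eqref{s} would make $J'$ thin.

It follows that the selected hulls lie in an interval of length $7D$, within distance $4D$ of $I$. Call the indices in selected blocks of size $n\ge2$ \emph{moved}. Since $n\le s(n-1)$ for such a block, the strand has at most $7D$ moved indices.

Let $a_j'=b_j$ for $p<j\le q$, and $a'_j=a_j$ otherwise. By \eqref{contact} this sequence is increasing, and its gaps between $a_p$ and $a_{q+1}$ are at most $s$.

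Let $X$ consist of the points of $x$ in $W$, with fewer than $m$ points deleted at the right end so that $m$ divides $|X|$. Then $X$ contains $a_j$ for $p+1-r\le j\le q+r$. To see this, note that $U\le\overline U$, with equality at $q$, gives
\[
\sum_{l=1}^{2r+2}(a_{q+l}-b_q)\le\sum_{l=1}^{2r+2}sl .
\]
Hence $a_{q+r+1}\le b_q+12r$. The left side is treated in the same way, and $4D+12r<Ar$. From now on $\Delta$ of a strand is formed with the indices belonging to $X$.

\medskip
\emph{Step 3: the gain in one strand.} We claim that
\begin{equation}\label{gain}
\log\frac{\Delta(a')}{\Delta(a)}\gg D^{8/5}.
\end{equation}
Put
\[
v_j=a_j'-a_j,\qquad \tau_{lj}=\frac{a_j-a_l}{a_j'-a_l'},\qquad F_j=\sum_{l\ne j}\frac1{a_j'-a_l'},
\]
the indices again belonging to $X$. Let $\psi(\tau)=\tau-1-\log\tau\ge0$. We have $1-\tau_{lj}=(v_j-v_l)/(a'_j-a'_l)$, and the sum of these numbers over $l<j$ is $\sum v_jF_j$. Partial summation gives
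\begin{equation}\label{split}
\log\frac{\Delta(a')}{\Delta(a)}=\sum_{p<j<q}(\overline U_j-U_j)(F_j-F_{j+1})+\sum_{l<j}\psi(\tau_{lj}).
\end{equation}

Suppose that $j\in(p,q)$ is not a contact index. Then
\[
F_j-F_{j+1}=-\frac2s+s\sum_{l\ne j,j+1}\frac1{(a_j'-a_l')(a_{j+1}'-a_l')},
\]
and all terms of the last sum are positive. Let $u_l$ denote either $a'_{j+1+l}-a'_{j+1}$ or $a'_j-a'_{j-l}$. The partial sums of $a'_l-sl$ are given by $\overline U$ on $[p,q]$ and by $U\le\overline U$ elsewhere. Since the increments of $b$ are at most $s$, in both cases
\[
\sum_{l=1}^nu_l\le\sum_{l=1}^nsl\qquad(n\ge1).
\]
The function $\phi(u)=1/(u(u+s))$ is convex and decreasing. From $\phi(u_l)\ge\phi(sl)+|\phi'(sl)|(sl-u_l)$ and partial summation we get
\[
\sum_{l=1}^r\phi(u_l)\ge\sum_{l=1}^r\phi(sl)=\frac1{s^2}\Big(1-\frac1{r+1}\Big).
\]
Thus $F_j-F_{j+1}\ge-1/r$. There are $O(D)$ such $j$, and $0\le\overline U_j-U_j\ll D^2$. So the first sum in \eqref{split} is at least $-O(D^{3/2})$.

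For the second sum, note that $J$ contains at most $\theta(D)D+1$ points of $a$ and at least $D/s-1$ points of $a'$. By \eqref{s}, at least $\delta D/100$ points enter $J$ from the same side. The hulls of their blocks contain the same endpoint of $J$, so they belong to a single block $B$. Their new positions are at least $s$ apart, whence $\sum_Bv_j^2\gg(\delta D)^3$. Since $\sum_Bv_j=0$,
\[
\sum_{\substack{l<j\\ l,j\in B}}(v_j-v_l)^2=|B|\sum_Bv_j^2\gg(\delta D)^4 .
\]
For $l,j\in B$ we have $|a'_j-a_l'|\le2D$ and $|v_j-v_l|\le4D$. Therefore
\[
\psi(\tau_{lj})\gg\min(1,|1-\tau_{lj}|^2)\gg(v_j-v_l)^2/D^2 .
\]
The second sum in \eqref{split} is thus $\gg\delta^4D^2=D^{8/5}$. As $D\ge A$ is large, \eqref{gain} follows.

\medskip
\emph{Step 4: a random perturbation.} For the non-contact indices $j\in(p,q)$ let $t_j$ be independent and uniform on $[\frac14,\frac12]$. Let $t_j=0$ for all other $j$, and put
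\[
c_j=a_j'+t_j-t_{j-1}.
\]
On each selected block, $c$ is increasing and is a contraction of $a'$, hence of $a$. Each moved $c_j$ is at distance at least $1/4$ from the other points of $c$. The gaps of $c$ between $a_p$ and $a_{q+1}$ are at most $5$.

Pass from $a'$ to $c$ one block at a time. By concavity, the product of the factors of $\Delta$ which join the block to any outside point does not decrease. A factor within the block is multiplied by at least $1-1/(2|j-l|)$. The total loss in $\log\Delta$ is $O(D\log D)$. Hence, with an absolute $c_0>0$,
\begin{equation}\label{G}
G:=\Delta(c)/\Delta(a)\ge\exp(c_0D^{8/5}).
\end{equation}

We do this independently for the strands $g=1,\dots,m$, obtaining $a^{(g)}$, $c^{(g)}$ and $G_g$. For a moved point $c_j^{(g)}$ and another strand $h$, let
\[
d_{g,j,h}=\min\big(1,\operatorname{dist}(c_j^{(g)},a^{(h)}\cup c^{(h)})\big).
\]
There are at most $7m^2D$ such triples. The point $c_j^{(g)}$ is independent of $c^{(h)}$ and has density at most $4$. It lies in the hull of its block, which contains $O(D)$ points of $a^{(h)}\cup c^{(h)}$. So $\mathbb P(d_{g,j,h}\le\eta)\ll D\eta$, and $\mathbb E\log(1/d_{g,j,h})\ll\log D$. By the union bound and Markov's inequality, the event
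\begin{equation}\label{event}
\mathcal E:\qquad \min d_{g,j,h}\ge(mr)^{-3},\qquad\sum\log(1/d_{g,j,h})\le m^2r
\end{equation}
has probability at least $1/2$.

\medskip
\emph{Step 5: the signed combination.} For $T\subset\{1,\dots,m\}$, let $y^T$ be obtained from $x$ by keeping the strands $g\in T$ and replacing $a^{(g)}$ by $c^{(g)}$, inside $W$, for $g\notin T$. Each term of a statistic $\Phi$ involves at most $k$ strands. So $\Phi(y^T)$ is a multilinear polynomial of degree at most $k$ in $1_T$. By Lemma 3.1,
\begin{equation}\label{comb}
\Phi(x)=\sum_{|T|\le k}\beta_T\,\mathbb E\big(\Phi(y^T)\mid\mathcal E\big).
\end{equation}
For each $T$, let $\mathcal B$ be the family of moved blocks in the strands outside $T$. It has at most $7mD\le mr$ labels. The corresponding $t_j$ are volume preserving affine coordinates on $\mathcal V_{\mathcal B}$. Thus \eqref{comb} has the form \eqref{rep}, with $|\kappa_{\mathcal B}|\le2^m\cdot2\cdot4^{mr}\le8^{mr}$.

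Property (R1) follows from Step 4. For (R2), take $g\notin T$. Every cell which meets the interval $(a_p,a_{q+1})$ of this strand contains a point of $c^{(g)}$. This applies to $I$ and to every cell from which a point of this strand has been moved.

It remains to prove the inequality in (R3). Any two strands of $X$ interlace and have the same number of points. Apply Lemma 3.3, with $H=2D$, to each pair of them. The deleted points lie outside all selected hulls, so by concavity their contribution does not decrease. By \eqref{G} and \eqref{event},
\begin{align*}
\frac{\Delta(y^T\cap W)}{\Delta(x\cap W)}&\ge\prod_{g\notin T}G_g^{\,m}\prod_{g,j,h}\Big(1+\frac{4D}{d_{g,j,h}}\Big)^{-1}\\
&\ge\exp\Big(\frac{c_0}2m^2D^{8/5}-O(m^2D^{3/2})\Big).
\end{align*}
Here we used that at least $m/2$ strands lie outside $T$. Since $r^{21/20}\ll D^{63/40}$ and $63/40<8/5$, the last expression is at least $E_r$. \qed

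\medskip
We shall need to choose repairs by a local rule. Formula \eqref{comb} is determined by the points of $x$ in $W$, the rational number $s$, and the list of moved blocks, each given by the ranks of its points in $W$. For fixed $r$ there are countably many choices of $s$ and of such a list. We enumerate them once and for all. For any $x$ and any choice, we may carry out the same recipe: replace the blocks by progressions with the same means, perturb them, condition on $\mathcal E$, and form \eqref{comb}. If this is defined and gives an $r$-repair, we call the repair \emph{standard}. Whether it does so is a Borel condition on the points of $x$ in $W$ alone. Proposition 5.1 produces a standard repair.

\subsection{Repair of all the cells}
Suppose that $x$ leaves $I_i$ empty and has a standard repair there. Let $r_i(x)$ be the least $r$ for which it has one, and take the first standard $r$-repair in our enumeration. Denote this repair by $\kappa^{i,r}_{\mathcal B}(x,v)$. Put $\kappa^{i,r}_{\mathcal B}(x,v)=0$ if $r_i(x)$ is undefined or differs from $r$. The windows centred at $I_i$ are nested, so $\kappa^{i,r}_{\mathcal B}(x,v)$ depends on $x$ only through its labelled points in $W(i,r)$. Define
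\[
(K_{i,r}f)(z)=\sum_{\mathcal B}\int\kappa^{i,r}_{\mathcal B}(z-v,v)f(z-v)\,dv .
\]
By Fubini's theorem and \eqref{rep}, for every statistic $\Phi$,
\begin{equation}\label{pres}
\int\Phi\,K_{i,r}f=\int_{r_i(x)=r}\Phi f .
\end{equation}

Fix $z$. By (R1), the labels of a contributing family $\mathcal B$ belong to points of $z$ in $W(i,r)$ which are $(mr)^{-3}$-isolated. There are at most $(mr)^6$ such points. So there are $\exp(O(mr\log mr))$ contributing families. Each coordinate of $v$ ranges over an interval of length at most $3r^2$. Hence
\[
\sum_{\mathcal B}\int|\kappa^{i,r}_{\mathcal B}(z-v,v)|\,dv\le\exp(O(mr\log mr))\le E_r .
\]
By (R3) and Lemma 3.2, $w(z-v)\le E_r^{-2}w(z)$ wherever the integrand is non-zero. Therefore
\begin{equation}\label{small}
\sum_{\mathcal B}\int|\kappa^{i,r}_{\mathcal B}(z-v,v)|\,w(z-v)\,dv\le E_r^{-1}w(z).
\end{equation}

Let $\chi_i$ be the indicator of the event that $I_i$ is occupied. Define
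\begin{equation}\label{rec}
f_0=w,\qquad f_i=\chi_if_{i-1}+\sum_rK_{i,r}f_{i-1}\qquad(1\le i\le M).
\end{equation}
By (R2), $f_i$ vanishes unless $I_1,\dots,I_i$ are all occupied. By \eqref{small}, $|f_i|\le2^iw$. By \eqref{pres}, the integrals $\int\Phi f_i$ and $\int\Phi f_{i-1}$ differ only by the contribution of the configurations which leave $I_i$ empty and have no standard repair. These are exceptional, by Proposition 5.1. Lemma 3.4 now gives, for large $M$,
\begin{equation}\label{err}
\Big|\int\Phi f_M-\int\Phi w\Big|\le e^{-2N}\sup|\Phi| ,
\end{equation}
because $2^M\exp(-cP^{6/5})=o(e^{-2N})$ for fixed $k$.

\subsection{Positivity of $f_M$}
Fix a configuration $z$ which occupies every cell. We show that $f_M(z)>0$.

A \emph{chain} is a non-empty set $\Gamma$ of pairs $(i,r)$, with distinct $i$, whose windows form a connected family under the relation of sharing a cell. Let $W_\Gamma$ be the union of these windows, and let $\ell(\Gamma)=\sum_{(i,r)\in\Gamma}(2r+1)$. Let $T_\Gamma$ be the product, in the order prescribed by \eqref{rec}, of the operators $K_{i,r}$ with $(i,r)\in\Gamma$ and of the factors $\chi_i$ for the remaining cells of $W_\Gamma$.

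The operator $T_\Gamma$ depends only on the points in $W_\Gamma$, and moves them only within $W_\Gamma$. Operators attached to disjoint sets of cells commute, and $\chi_i(z)=1$ for all $i$. Expanding \eqref{rec}, we therefore obtain
\begin{equation}\label{exp}
f_M(z)=\sum_{\{\Gamma_1,\dots,\Gamma_n\}}(T_{\Gamma_1}\cdots T_{\Gamma_n}w)(z),
\end{equation}
where the sum is over all sets of chains, including the empty set, with pairwise disjoint $W_{\Gamma_j}$.

Write $(T_\Gamma f)(z)=\int f(x)\,d\sigma_\Gamma(x)$. The signed measure $\sigma_\Gamma$ is carried by configurations $x$ from which $z$ is reached by successive contractions in the windows of $\Gamma$, each moving at most $mr$ points. On the set of such pairs $\alpha=(\Gamma,x)$ define
\[
d\omega(\alpha)=\frac{w(x)}{w(z)}\,d\sigma_\Gamma(x),\qquad \ell(\alpha)=\ell(\Gamma).
\]
By repeated use of \eqref{small}, the mass which $|\omega|$ gives to a chain $\Gamma$ is at most
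\begin{equation}\label{mass}
\prod_{(i,r)\in\Gamma}E_r^{-1}\le\exp\big(-\tfrac13m^2A^{1/20}\ell(\Gamma)\big).
\end{equation}

We next compute the interaction between chains. If $y$ is a contraction of $x$ in a window $W$, and at most $mr$ points are moved, then
\[
H(u)=\sum_a\big((u-x_a)_+-(u-y_a)_+\big),
\]
summed over the points in $W$, is non-negative and supported in $W$. It satisfies $H''=\sum_a(\delta_{x_a}-\delta_{y_a})$, where $\delta_u$ is the unit mass at $u$, and $\int H\le mr|W|^2$. Adding these functions along a chain, we obtain for each $\alpha=(\Gamma,x)$ a function $H_\alpha\ge0$, supported in $W_\Gamma$, with
\[
H_\alpha''=\sum_a(\delta_{x_a}-\delta_{z_a}),\qquad\int H_\alpha\le mA^2\ell(\alpha)^3 .
\]

Let $g(u)=\log\sin^2(\pi u/P)$, so that $g^{(4)}(u)=-12\sum_{l\in\mathbb Z}(u+lP)^{-4}$. If $W_\Gamma$ and $W_{\Gamma'}$ are disjoint, put
\begin{align*}
V(\alpha,\alpha')&=-\iint g(u-u')\,H''_\alpha(du)\,H''_{\alpha'}(du')\\
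&=12\sum_{l\in\mathbb Z}\iint\frac{H_\alpha(u)H_{\alpha'}(u')}{(u-u'+lP)^4}\,du\,du' .
\end{align*}
Otherwise put $V(\alpha,\alpha')=\infty$. Then $V\ge0$. If the two sets are at distance $dA$ with $d\ge1$, then
\begin{equation}\label{decay}
V(\alpha,\alpha')\ll m^2\ell(\alpha)^3\ell(\alpha')^3d^{-4}.
\end{equation}

Let $\alpha_j=(\Gamma_j,x^{(j)})$ have pairwise disjoint sets $W_{\Gamma_j}$. Let $x$ agree with $x^{(j)}$ in $W_{\Gamma_j}$, and with $z$ elsewhere. Since $\log w$ is a constant plus a sum over pairs of points,
\[
\frac{w(x)}{w(z)}=\prod_j\frac{w(x^{(j)})}{w(z)}\prod_{i<j}e^{-V(\alpha_i,\alpha_j)} .
\]
So \eqref{exp} says that $f_M(z)/w(z)$ is the quantity $Z$ of Lemma 3.5.

We verify \eqref{kp}. A given cell lies in $W_{\Gamma'}$ for at most $8^{\ell'}$ chains with $\ell(\Gamma')=\ell'$. Indeed, the centres of the windows form a subset of fewer than $2\ell'$ cells, and their sizes form a composition of $\ell'$. Given $\alpha=(\Gamma,x)$, classify the chains $\Gamma'$ by $\ell'$ and by a cell of $W_{\Gamma'}$ nearest to $W_\Gamma$. As $W_\Gamma$ is an arc or the whole circle, at most $\ell(\alpha)+2$ cells are at distance zero from it, and at most two are at each distance $dA>0$. We use $1-e^{-V}\le\min(1,V)$, \eqref{decay}, and
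\[
\ell(\alpha)+2+\sum_{d\ge1}\min\big(1,m^2\ell(\alpha)^3\ell'^3d^{-4}\big)\ll m\,\ell(\alpha)\,\ell' .
\]
By \eqref{mass}, the left side of \eqref{kp} is
\[
\ll m\,\ell(\alpha)\sum_{\ell'\ge1}\ell'(8e)^{\ell'}\exp\big(-\tfrac13m^2A^{1/20}\ell'\big).
\]
For a sufficiently large absolute $A$ it is therefore at most $\ell(\alpha)$, uniformly in $m$. There are finitely many chains, so $\int e^\ell d|\omega|<\infty$. Lemma 3.5 gives $f_M(z)>0$.

Thus $f_M$ is non-negative and vanishes unless every cell is occupied. By \eqref{err} with $\Phi=1$, its integral is $1+O(e^{-2N})$. Let $\nu_N$ be the law of the point set with density $f_M/\int f_M$, dilated by the factor $m$. The statistic in \eqref{close} is at most $N^k\sup|f|$ in modulus, so \eqref{close} follows from \eqref{err} for large $N$. This completes the proof of Theorem 1.3, and with it that of Theorem 1.1.

\end{document}
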